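\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{defi}[theo]{Definition}
\newtheorem{fact}[theo]{Fact}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\DC}{\mathrm{DC}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Cof}{\mathrm{Cof}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\M}{\mathcal M}

\title{Dependent Choice and Minimal $\beta$-Models of Morse-Kelley Class Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Antos and Friedman proved that a countable $\beta$-model of Morse-Kelley class theory with Class-Bounding and $\Ord$-length Dependent Choice extends to a minimal $\beta$-model with the same ordinals. We show that Dependent Choice along a single Baire tree is enough, and that this hypothesis is strictly weaker. We also show that the theorem is false without Dependent Choice, and remains false with Dependent Choice of every set length. The counterexamples come from a hyperclass forcing which preserves Class-Bounding but adds an obstruction that survives in every $\beta$-extension with the same ordinals. It follows, from a mild large cardinal assumption, that no set of axioms characterizes the models with a minimal extension. The same forcing gives a counterexample in second-order arithmetic.
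\end{abstract}

\section{Introduction}

Morse-Kelley class theory (MK) is the theory of sets and classes with Global Choice and with Comprehension for all second-order formulas. A model $\M=(M,\mathcal C)$ of MK with $M$ transitive is a \emph{$\beta$-model} if every class relation which it considers well-founded is well-founded. Following \cite{AF}, we write MK$^*$ for MK together with Class-Bounding,
\[
\forall x\,\exists A\,\varphi(x,A)\to\exists B\,\forall x\,\exists y\,\varphi(x,(B)_y),
\]
where $(B)_y$ is the section of $B$ at $y$. We write MK$^{**}$ for MK$^*$ together with $\DC_\infty$, the scheme which allows $\Ord$ many dependent choices of classes. A $\beta$-model is \emph{minimal} if for some real $S$ it is the least $\beta$-model of MK$^{**}$ containing $S$. We say that $(M',\mathcal C')$ \emph{extends} $(M,\mathcal C)$ if $M\subseteq M'$ and $\mathcal C\subseteq\mathcal C'$.

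\begin{theo}[Antos and Friedman {\cite[Section 4]{AF}}]\label{AF}
Every countable $\beta$-model of MK$^{**}$ extends to a minimal $\beta$-model with the same ordinals.
\end{theo}

Countability provides the generic filters. It is also necessary, as minimal models are countable. The role of $\DC_\infty$ is less clear. The proof uses it to prepare the model for forcing, and one would like to have the theorem for all countable $\beta$-models of MK$^*$. In this article we weaken the hypothesis and show that it cannot be removed.

\begin{itemize}
\item $\DC_\infty$ can be replaced by Dependent Choice along one Baire tree (Theorem \ref{positive}). An example is the tree of closed bounded subsets of a fat class $E\subseteq\Ord$. This hypothesis does not imply $\DC_\infty$ (Theorem \ref{strict}).
\item $\DC_\infty$ cannot be replaced by $\DC_{<\infty}$, which is Dependent Choice of every set length. Every countable $\beta$-model of MK$^{**}$ extends to a $\beta$-model of MK$^*+\DC_{<\infty}$ that has no minimal extension with the same ordinals (Theorem \ref{negative}). That model satisfies Dependent Choice along the closed subsets of every $E$ which is not fat. So for this family of principles, fatness is the exact dividing line.
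\item The existence of a minimal extension is not determined by the theory of the model (Corollary \ref{noaxioms}).
\item No Dependent Choice is needed if the extension only has to be transitive and to believe that it is minimal (Theorem \ref{barwise}).
\end{itemize}

The existence of a least $\beta$-model of MK, given that there is one at all, is due to Marek and Mostowski \cite{MM}; see \cite{Wi} for further results on least models. Gitman, Hamkins and Johnstone \cite{GHJ} showed that MK does not prove Class-Bounding. That Bounding does not give Dependent Choice was shown for second-order arithmetic by Kanovei and again in \cite{FGK}, and for MK by Friedman and Gitman \cite{FG}. Both constructions use tree iterations of Jensen's forcing. Gitman and Matthews \cite{GM} separated Dependent Choice schemes of different lengths over ZFC$^-$. These results concern the failure of Dependent Choice in one model, whereas we need it to fail in all extensions with the same ordinals. To our knowledge even the separation of $\DC_{<\infty}$ from $\DC_\infty$ over MK$^*$ is new.

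Our obstruction is a failure of Fodor's Lemma. Such failures were obtained by symmetric club shooting by Karagila \cite{Ka} and, for MK, by Gitman, Hamkins and Karagila \cite{GHK}. Their class Fodor principle follows from Class-Bounding, so we have to work one level higher, with the order types of class well-orders in place of the ordinals. We make the clubs persist by the almost disjoint coding of Jensen and Solovay \cite{JS}. The resulting model is a union of models of ZFC$^-$, as in Zarach \cite{Za}.

Section 2 recalls the passage from class theory to set theory. Section 3 contains the extension theorems and Section 4 the counterexample. Section 5 shows that the new hypothesis is weaker than the old one. In Section 6 we treat second-order arithmetic and list some questions.

\section{Models of MK$^*$ and SetMK$^*$}

ZFC$^-$ is ZFC without Power Set, formulated with Collection and the well-ordering principle. SetMK$^*$ is ZFC$^-$ together with the statement that there is a largest cardinal $\kappa$ and that it is strongly inaccessible.

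\begin{fact}[\cite{Ma}, {\cite[Section 2]{AF}}]\label{coding}
If $N$ is a transitive model of SetMK$^*$, then $(V_\kappa^N,P(V_\kappa^N)\cap N)$ is a $\beta$-model of MK$^*$. Every $\beta$-model $\M$ of MK$^*$ arises in this way from a unique $N$, denoted by $\M^+$. The elements of $\M^+$ are the sets coded by well-founded class relations of $\M$, and statements about them translate into statements about their codes.
\end{fact}

Hence $\M_1$ extends $\M_0$ with the same ordinals if and only if $\M_0^+\subseteq\M_1^+$ and the two have the same largest cardinal. The height of $\M_1^+$ is allowed to be greater than that of $\M_0^+$.

By a \emph{tree} we mean a class partial order in which the predecessors of each node form a well-ordered set.

\begin{defi}
For a tree $U$, $\DC(U)$ is the scheme
\[
\forall u\in U\,\forall X\,\exists Y\,\varphi(u,X,Y)\to\exists Z\,\forall u\in U\,\varphi(u,Z\res u,(Z)_u),
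\]
where $Z\res u$ codes $\langle (Z)_v\mid v<_Uu\rangle$ and $\varphi$ may have parameters. Thus $\DC_\infty$ is $\DC(\Ord)$. We write $\DC_{<\infty}$ for the scheme asserting $\DC(\delta)$ for all ordinals $\delta$.
\end{defi}

In $\M^+$ the tree $U$ is a set, and $\DC(U)$ is equivalent to the same scheme with sets in place of $X,Y$ and with a function $z$ on $U$ in place of $Z$. As in \cite[Section 3]{AF}, one simply makes the choices among codes. We use the same name for both schemes. SetMK$^{**}$ is SetMK$^*+\DC(\kappa)$.

\begin{lem}\label{inner}
Let $N$ be a transitive model of SetMK$^*$ with largest cardinal $\kappa$, and let $A\in N$ be a subset of $\kappa$. Then some $L_\mu[A]\subseteq N$ is a model of SetMK$^{**}$ with largest cardinal $\kappa$.
\end{lem}

\begin{proof}
The inner model $L[A]^N$ satisfies ZFC$^-$, and $\kappa$ is inaccessible in it. Let $\mu$ be its $\kappa^+$ if that exists, and the height of $N$ otherwise. Then $L_\mu[A]$ satisfies SetMK$^*$, and its definable well-order gives $\DC(\kappa)$.
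\end{proof}

So it makes no difference whether minimality is defined with MK$^*$ or with MK$^{**}$. Also, if $\M$ is the least $\beta$-model containing $S$, then $\M^+$ has the form $L_\lambda[S]$.

\begin{lem}\label{pointwise}
If $\M$ is the least $\beta$-model of MK$^{**}$ containing $S$, then every element of $\M^+$ is definable in $\M^+$ from $S$. Any $L_\lambda[S]$ with this property is countable in every transitive model of ZFC$^-$ that contains $S$ and has height greater than $\lambda$.
\end{lem}

\begin{proof}
The elements definable from $S$ form an elementary submodel of $\M^+=L_\lambda[S]$. It collapses to a model $L_\mu[S]$ of SetMK$^{**}$, where $\mu\le\lambda$ and the largest cardinal is at most $\kappa$. By minimality this model is $\M^+$ itself, which proves the first claim. A taller model contains $L_\lambda[S]$ and its satisfaction relation, so it can enumerate $L_\lambda[S]$ by definitions.
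\end{proof}

\section{Minimal $\beta$-Models from Dependent Choice along a Tree}

\begin{defi}
A nonempty tree $U$ is \emph{Baire} if every node has extensions on all higher levels and the intersection of any set-indexed sequence of dense open subclasses of $U$ is dense.
\end{defi}

The tree $\Ord$ is Baire, so the next theorem contains Theorem \ref{AF}.

\begin{theo}\label{positive}
Let $\M$ be a countable $\beta$-model of MK which satisfies $\DC(U)$ for some Baire tree $U$ of $\M$. Then $\M$ extends to a minimal $\beta$-model with the same ordinals.
\end{theo}

\begin{proof}
First, $\M$ satisfies Class-Bounding: enumerate the sets in order type $\Ord$, and let each node on level $\alpha$ choose a witness for the $\alpha$-th set. So we may pass to $N=\M^+$, where $U$ is a set forcing. Let $b$ be generic for it. Then $b$ is a branch of length $\kappa$. Since $U$ is Baire, no new sequences of length less than $\kappa$ of elements of $N$ are added. Hence $N[b]$ is a model of SetMK$^*$ with largest cardinal $\kappa$.

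We show that $N[b]$ satisfies $\DC(\kappa)$. Consider an instance $\varphi(\alpha,x,y)$, with names fixed for its parameters. After replacing $\varphi$ by $\varphi\lor\neg\exists y\,\varphi$, we may assume that its hypothesis is forced by every condition. Then for every $\alpha<\kappa$ and every name $\sigma$ there is a name $\tau$ such that $\Vdash\varphi(\check\alpha,\sigma,\tau)$. Indeed, Collection and choice in $N$ let us pick witnesses along a maximal antichain and mix them.

Apply $\DC(U)$ in $N$ to get a function $z$ from $U$ to names such that, for each node $u$ on level $\alpha$,
\[
\Vdash\varphi(\check\alpha,\sigma_u,z(u)).
\]
Here $\sigma_u$ is the canonical name for the $\alpha$-sequence of the values of the names $z(v)$, $v<_Uu$. Let $b(\alpha)$ be the node of $b$ on level $\alpha$. The sequence $\langle z(b(\alpha))^b\mid\alpha<\kappa\rangle$ belongs to $N[b]$ and solves the given instance.

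Thus $N[b]$ corresponds to a countable $\beta$-model of MK$^{**}$ which extends $\M$ and has the same ordinals. Now apply Theorem \ref{AF}.
\end{proof}

A set $E\subseteq\kappa$ is \emph{fat} if for every club $D\subseteq\kappa$ and every $\delta<\kappa$, the set $E\cap D$ has a closed subset of order type $\delta+1$. Let $U_E$ be the tree of nonempty closed bounded subsets of $E$, ordered by end-extension. Part a) of the next proposition is due to Abraham and Shelah \cite{AS}.

\begin{prop}[SetMK$^*$]\label{fat}
\mbox{}
\begin{itemize}
\item[a)] If $E$ is fat, then $U_E$ is Baire.
\item[b)] If $E$ is not fat and $\DC(\delta)$ holds for all $\delta<\kappa$, then $\DC(U_E)$ holds.
\end{itemize}
\end{prop}

\begin{proof}
a) Let $c\in U_E$ and let $D_i$ ($i<\delta$) be dense open, where $\delta<\kappa$. For a club of $\alpha>\max c$, every node with maximum below $\alpha$ has, in each $D_i$, an extension with maximum below $\alpha$. Take an increasing continuous sequence $\langle\alpha_i\mid i\le\delta\rangle$ of such ordinals in $E$. Build increasing nodes $c_i$ above $c$ with $\max c_i=\alpha_i$. At a successor step, extend $c_i$ into $D_i$ below $\alpha_{i+1}$ and add $\alpha_{i+1}$. At a limit $i$, take the union and add $\alpha_i$. Then $c_\delta$ lies in every $D_i$ and has level at least $\delta$.

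b) Let $D$ and $\delta$ witness that $E$ is not fat, and let $\rho(c)\le\delta$ be the order type of $c\cap D$. The function $\rho$ is weakly increasing along $U_E$. Divide the nodes $c$ with $\rho(c)=\nu$ into blocks according to the least $c_0\le c$ with $\rho(c_0)=\nu$. All nodes of a block lie below the first element of $D$ above $\max c_0$, so each block has size less than $\kappa$.

Suppose a partial solution is given on $\{c\mid\rho(c)<\nu\}$. Dependent Choice of length less than $\kappa$ extends it to any one block. Nodes in different blocks are incomparable, so Collection and choice extend it to all blocks at once. An application of $\DC(\delta+1)$ to these extensions gives a solution on $U_E$.
\end{proof}

Without any Dependent Choice we can still get a version of Theorem \ref{AF} if the extension need not be a $\beta$-model. The argument follows Barwise's proof that countable models of ZF have end-extensions satisfying $V=L$ \cite{Ba}. Let $\mathrm{Min}(S)$ be the statement that $V=L[S]$ and no transitive set containing $S$ is a model of SetMK$^*$.

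If $\M$ is the least $\beta$-model containing $S$, then $\M^+$ satisfies $\mathrm{Min}(S)$. Otherwise the L\"owenheim--Skolem Theorem, applied in $\M^+$, would give a $\beta$-model containing $S$ with fewer ordinals.

\begin{theo}\label{barwise}
Every countable $\beta$-model $\M$ of MK$^*$ extends to a transitive model $(L_\kappa[S],\mathcal C')$ of MK$^{**}$ with the same ordinals, for some real $S$, which satisfies the translation of $\mathrm{Min}(S)$. Moreover, every $\beta$-model of MK$^*$ containing $S$ includes $L_\kappa[S]$.
\end{theo}

\begin{proof}
$N=\M^+$ is a countable admissible set. Take constants $\bar a$ for $a\in N$, and consider the infinitary theory consisting of SetMK$^{**}$, the sentence ``$\mathrm{Min}(S)$ holds for some real $S$'', the sentence ``$\bar\kappa$ is the largest cardinal'', and the sentences
\[
\forall x\,\Bigl(x\in\bar a\leftrightarrow\bigvee_{c\in a}x=\bar c\Bigr)\qquad(a\in N).
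\]
This theory is $\Sigma_1$ over $N$. A subtheory belonging to $N$ mentions only constants from a transitive set $a\in N$. Code $a$ by some $A\subseteq\kappa$ in $N$, and apply Theorem \ref{AF} to the model $L_\mu[A]$ of Lemma \ref{inner}. This gives a model of the subtheory.

By Barwise compactness the whole theory has a model $N'$, which we may take to end-extend $N$. Its ordinals below $\kappa$ are standard, so $V_\kappa^{N'}=L_\kappa[S]$ for a real $S$. Let $\mathcal C'$ consist of the subsets of $L_\kappa[S]$ in $N'$.

Suppose that a $\beta$-model of MK$^*$ containing $S$ had $\kappa_0<\kappa$ as its ordinals. By Lemma \ref{inner}, some $L_\mu[S]$ satisfies SetMK$^*$ with largest cardinal $\kappa_0$. If $\mu<\kappa$, this contradicts $\mathrm{Min}(S)$ in $N'$. If $\mu\ge\kappa$, then $\kappa_0$ is inaccessible in $L_\kappa[S]$, and the $H_{\kappa_0^+}$ of that model gives the same contradiction.
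\end{proof}

\section{$\beta$-Models of MK$^*$ without Minimal Extensions}

\begin{theo}\label{negative}
Every countable $\beta$-model of MK$^{**}$ extends, with the same ordinals, to a countable $\beta$-model $\M$ of MK$^*+\DC_{<\infty}$ such that no $\beta$-model of MK$^{**}$ with the same ordinals extends $\M$. In particular, $\M$ has no minimal extension with the same ordinals.
\end{theo}

By Proposition \ref{fat}, this $\M$ satisfies $\DC(U_E)$ for each of its classes $E$ that is not fat. The theorem will follow from the next proposition, in which we also allow $\kappa=\omega$.

\begin{prop}\label{main}
Let $S$ be a real and let $W=L_\lambda[S]$ be a countable model of ZFC$^-$ whose largest cardinal $\kappa$ is either $\omega$ or inaccessible. There is a class forcing $R$, definable over $W$ from $S$, such that every generic extension $N=W[G]$ has the following properties.
\begin{itemize}
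\item[a)] $N$ is a transitive model of ZFC$^-$ of height $\lambda$ with $V_\kappa^N=V_\kappa^W$. In $N$, $\kappa$ is regular, $\kappa$ is the largest cardinal, and $\DC(\delta)$ holds for all $\delta<\kappa$.
\item[b)] $\DC(\kappa)$ fails in every transitive model $N'\supseteq N$ of ZFC$^-$ of height $\lambda$ in which $\kappa$ is regular.
\end{itemize}
\end{prop}

In its proof, ``definable'' means definable over $W$ with parameters, and generic filters meet all definable dense classes. Let $<_W$ be the canonical well-order of $W$, and let $\Cof$ be the class of ordinals of cofinality $\kappa$ in $W$.

A definable forcing $P$ is \emph{pretame} if for every $p\in P$ and every definable sequence $\langle D_i\mid i<\kappa\rangle$ of dense classes there are $q\le p$ and $\langle d_i\mid i<\kappa\rangle\in W$ such that each $d_i$ is a subset of $D_i$ and is predense below $q$. We use the following result of Stanley and Friedman; see \cite[Chapter 2]{Fr} and, for models without Power Set, \cite[Sections 2 and 3]{HKS}.

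\begin{fact}\label{pretame}
If $P$ is pretame, then the Definability and Truth Lemmas hold for $P$, and every generic extension $(W[G],G)$ satisfies ZFC$^-$ with $G$ as a predicate. The formula defining $p\Vdash\varphi$ depends only on $\varphi$ and on the formula defining $P$, and not on $W$ or on the values of the parameters.
\end{fact}

\begin{proof}[Proof of Proposition \ref{main}]
We first describe the obstruction to $\DC(\kappa)$. Then we define a forcing which adds it, and show that this forcing preserves ZFC$^-$.

\medskip\noindent
\emph{Step 1: The obstruction.} We need a regressive function which is not bounded on the $\Cof$-points of any definable club. It comes from a $\diamondsuit$-style diagonalization.

\begin{lem}\label{F}
There is a function $F:\Cof\to\lambda$, definable from $S$, such that $F(\gamma)<\gamma$ for all $\gamma\in\Cof$, and such that for every $\xi<\lambda$ every definable club contains some $\gamma\in\Cof$ with $F(\gamma)\ge\xi$.
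\end{lem}

\begin{proof}
Enumerate the formulas with two free variables as $\varphi_e$, $e<\omega$. Suppose that $F\res\gamma$ has been defined. Call $(e,\xi,a)$ \emph{bad at $\gamma$} if $\xi<\gamma$, $a\in L_\gamma[S]$, and $\varphi_e(\cdot,a)$ defines over $L_\gamma[S]$ a club in $\gamma$ all of whose members $\beta\in\Cof$ have $F(\beta)<\xi$. Order the triples first by $e$ and then by $<_W$. For $\gamma\in\Cof$, let $F(\gamma)$ be the $\xi$ of the least triple bad at $\gamma$, and let $F(\gamma)=0$ if there is none.

If the lemma fails, there is a least triple $(e,\xi,a)$ which is bad at $\lambda$. Let $C$ be the club that it defines. For each of the finitely many $k\le e$, being a bad triple with first entry $k$ is a first-order property over $(W,\Cof,F)$. By reflection there is $\gamma\in\Cof$ such that $(e,\xi,a)$ is also the least triple bad at $\gamma$, and defines $C\cap\gamma$ there. Then $F(\gamma)=\xi$. But $\gamma\in C$, since $C$ is closed, and so $F(\gamma)<\xi$, a contradiction.
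\end{proof}

Let $\langle y_\beta\mid\beta<\lambda\rangle$ be the $<_W$-increasing enumeration of the functions from $\kappa$ to $2$ in $W$. For $x\subseteq(2^{<\kappa})^W$ put
\[
C(x)=\{\beta<\lambda\mid y_\beta\res\alpha\in x\text{ for only boundedly many }\alpha<\kappa\}.
\]
Call $x$ a \emph{$\xi$-code} if $C(x)$ is club in $\lambda$ and $F(\gamma)\ge\xi$ for all $\gamma\in C(x)\cap\Cof$. Any transitive model of ZFC$^-$ of height $\lambda$ that contains $S$ has $W$ as its $L[S]$. So it can define this notion, and it computes it correctly.

\begin{lem}\label{obstruction}
Let $N'$ be a transitive model of ZFC$^-$ of height $\lambda$ which contains $S$ and in which $\kappa$ is regular. If $N'$ contains a $\xi$-code for every $\xi<\lambda$, then $\DC(\kappa)$ fails in $N'$.
\end{lem}

\begin{proof}
By Replacement in $N'$, the intersection of set-many clubs of the form $C(x)$ is unbounded. So $\DC(\kappa)$ would give a sequence $\langle(\xi_\alpha,x_\alpha)\mid\alpha<\kappa\rangle\in N'$ such that the $\xi_\alpha$ increase strictly, $x_\alpha$ is a $\xi_\alpha$-code, and $\xi_\alpha\in C(x_\mu)$ for all $\mu<\alpha$.

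Let $\gamma=\sup_\alpha\xi_\alpha<\lambda$. Its cofinality in $N'$ is $\kappa$, and $\kappa$ is the largest cardinal of $W$, so $\gamma\in\Cof$. Moreover $\gamma\in C(x_\mu)$ for every $\mu<\kappa$. Hence $F(\gamma)\ge\xi_\mu$ for every $\mu$, which contradicts $F(\gamma)<\gamma$.
\end{proof}

\noindent
\emph{Step 2: The forcing.} We add many $\xi$-codes for each $\xi$. A \emph{coordinate} is a pair $j=(\xi,\zeta)$ of ordinals below $\lambda$, and $\xi$ is its \emph{level}. A \emph{stem} is a function from $2^{<\nu}$ to $2$ for some $\nu<\kappa$. A condition of $R$ is a pair $(p,q)\in W$ with the following properties.
\begin{itemize}
\item $p$ is a function on a set of coordinates. Each $p(j)$ is a closed set of ordinals with a maximum, and for each $\gamma\in p(j)\cap\Cof$ the value $F(\gamma)$ is at least the level of $j$.
\item $q$ is a function on a subset of $\dom p$ of size less than $\kappa$. Each $q(j)$ is a pair $(s_j,B_j)$, where $s_j$ is a stem and $B_j\subseteq p(j)$ has size less than $\kappa$.
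\end{itemize}
Write $p'\le p$ if $\dom p'\supseteq\dom p$ and $p'(j)$ end-extends $p(j)$ for all $j\in\dom p$. Let $(p',q')\le(p,q)$ if $p'\le p$, $\dom q'\supseteq\dom q$, and for each $j\in\dom q$ we have $s_j'\supseteq s_j$, $B_j'\supseteq B_j$ and
\[
s_j'(y_\beta\res\alpha)=0\quad\text{whenever }\beta\in B_j\text{ and }y_\beta\res\alpha\in\dom s_j'\setminus\dom s_j.
\]

$R$ is ${<}\kappa$-closed in $W$. To get a lower bound, take unions and add the missing suprema to the sets $p(j)$. These suprema have cofinality less than $\kappa$, so they are permitted.

Let $R_\xi$ consist of the conditions whose coordinates all have level less than $\xi$, and let $r\res\xi\in R_\xi$ be the restriction of $r$ to such coordinates. Then $R$ is the product of $R_\xi$ and the forcing on the remaining coordinates.

\begin{lem}
Each $R_\xi$ is pretame.
\end{lem}

\begin{proof}
Let $(p,q)\in R_\xi$ and dense classes $\langle D_i\mid i<\kappa\rangle$ be given. By Lemma \ref{F}, choose $\gamma\in\Cof$ with $F(\gamma)\ge\xi$ such that $X=L_\gamma[S]$ contains $(p,q)$ and all parameters and is $\Sigma_n$-elementary in $W$, for $n$ large enough for the definitions involved. Since $\kappa^{<\kappa}=\kappa$ and $\gamma\in\Cof$, the set $X$ is closed under ${<}\kappa$-sequences in $W$.

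For the second component $q'$ of a condition, let $\mathrm{st}(q')$ be the function $j\mapsto s_j'$. Let $\Sigma$ be the set of functions in $X$ that assign stems to fewer than $\kappa$ coordinates. Working in $W$, enumerate $\kappa\times\Sigma$ as $\langle(i_\alpha,\sigma_\alpha)\mid\alpha<\kappa\rangle$, and fix an increasing sequence $\langle\gamma_\alpha\mid\alpha<\kappa\rangle$ cofinal in $\gamma$.

We define a descending sequence of first components $p_\alpha\in X$, beginning with $p_0=p$ and taking the lower bound described above at limits. Given $p_\alpha$, ask whether there is $(p',q')\in D_{i_\alpha}$ with $p'\le p_\alpha$ and $\sigma_\alpha\subseteq\mathrm{st}(q')$. If so, take the $<_W$-least one, which lies in $X$, and put it into $d_{i_\alpha}$. If not, let $p'=p_\alpha$. Obtain $p_{\alpha+1}$ by adding to each $p'(j)$ the least successor ordinal above both $\gamma_\alpha$ and $\max p'(j)$.

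For $j\in\bigcup_\alpha\dom p_\alpha$ let $p^*(j)=\bigcup_\alpha p_\alpha(j)\cup\{\gamma\}$. These sets are closed and $F(\gamma)\ge\xi$, so $(p^*,q)$ is a condition below $(p,q)$.

To see that $d_i$ is predense below $(p^*,q)$, let $(p'',q'')\le(p^*,q)$. We may assume that $(p'',q'')\in D_i$. The restriction $\sigma$ of $\mathrm{st}(q'')$ to the coordinates in $X$ belongs to $\Sigma$, so $(i,\sigma)=(i_\alpha,\sigma_\alpha)$ for some $\alpha$. The condition $(p'',q'')$ shows that the answer at stage $\alpha$ was positive. Let $(p',q')\in d_i$ be the condition chosen there. Then $p''\le p'$. Since $\dom q'\subseteq X$, the stems of $q'$ and $q''$ agree on their common coordinates. Keeping $p''$ and these stems, and taking the unions of the sets $B_j$, we get a common extension of $(p',q')$ and $(p'',q'')$.
\end{proof}

\noindent
\emph{Step 3: The extension satisfies a).} Let $G$ be $R$-generic. Then $G_\xi=G\cap R_\xi$ is $R_\xi$-generic. Every $R$-name in $W$ is an $R_\xi$-name for some $\xi$, so
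\[
N=W[G]=\bigcup_{\xi<\lambda}W[G_\xi].
\]
A condition $r$ forces an atomic statement about $R_\xi$-names if and only if $r\res\xi$ forces it in $R_\xi$. By Fact \ref{pretame} this is definable uniformly in $\xi$, and the Truth Lemma holds for atomic statements. The usual induction now gives the Definability and Truth Lemmas for $R$, for all formulas of the language $\{\in\}$.

A \emph{$\xi$-permutation} is a permutation $\pi\in W$ of a set of coordinates which preserves levels and fixes the coordinates of level less than $\xi$. It acts on conditions and names, and $r\Vdash\varphi(\vec\tau)$ implies $\pi r\Vdash\varphi(\pi\vec\tau)$. It fixes all $R_\xi$-names, and for every $\eta$ it sends $R_\eta$-names to $R_\eta$-names.

If $r'\le r\res\xi$, then some $\xi$-permutation $\pi$ moves the coordinates of $r$ of level at least $\xi$ away from those of $r'$, and then $\pi r$ is compatible with $r'$. By genericity,
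\begin{equation}\label{move}
\text{if }r\res\xi\in G_\xi\text{, then }\pi r\in G\text{ for some $\xi$-permutation }\pi.
\end{equation}
It follows that for $R_\xi$-names $\vec\tau$,
\begin{equation}\label{trace}
N\models\varphi(\vec\tau^{\,G})\iff\exists r\,\bigl(r\res\xi\in G_\xi\text{ and }r\Vdash\varphi(\vec\tau)\bigr).
\end{equation}
So the restriction to $W[G_\xi]$ of a relation definable in $N$ with parameters in $W[G_\xi]$ is definable over $(W[G_\xi],G_\xi)$. By Fact \ref{pretame}, Separation holds in $N$. The remaining axioms other than Collection are inherited from the models $W[G_\xi]$, as is the statement that every set has size at most $\kappa$.

For Collection, suppose $N\models\forall i<\kappa\,\exists y\,\varphi(i,y,a)$, where $a$ has an $R_\xi$-name $\dot a$. For each $i$ let $(r_i,\tau_i)$ be the $<_W$-least pair with $r_i\res\xi\in G_\xi$ and $r_i\Vdash\varphi(\check\imath,\tau_i,\dot a)$. By Replacement in $(W[G_\xi],G_\xi)$ there is $\eta\ge\xi$ such that all $\tau_i$ are $R_\eta$-names. Given $i$, use (\ref{move}) to find a $\xi$-permutation $\pi$ with $\pi r_i\in G$. Then $(\pi\tau_i)^G$ is a witness for $i$, and it lies in $W[G_\eta]$. So every $i$ has a witness in $W[G_\eta]$. By (\ref{trace}) and Collection in $(W[G_\eta],G_\eta)$, some set contains witnesses for all $i$.

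Now let $\delta<\kappa$ and suppose that $r_0$ forces the hypothesis of an instance $\varphi$ of $\DC(\delta)$. Making $<_W$-least choices, construct in $W$ a descending sequence $\langle r_i\mid i\le\delta\rangle$ and names $\tau_i$ such that $r_{i+1}$ forces $\varphi(\check\imath,\langle\tau_k\mid k<i\rangle,\tau_i)$. Then $r_\delta$ forces that $\langle\tau_i\mid i<\delta\rangle$ is a solution. So $N\models\DC(\delta)$. In the same way one decides all values of a function from $\delta$ into a set of $W$. Hence $\kappa$ stays regular and $V_\kappa^N=V_\kappa^W$.

\medskip\noindent
\emph{Step 4: The extension satisfies b).} Fix a coordinate $j$ of level $\xi$. Let $c$ be the union of the sets $p(j)$ occurring in $G$. It is club in $\lambda$, and $F\ge\xi$ on $c\cap\Cof$. Let $x$ be the set of $t\in2^{<\kappa}$ with $s_j(t)=1$ for some condition in $G$. Then $x\in W[G_{\xi+1}]$, and we claim that $C(x)=c$.

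If $\beta\in c$, then by density $\beta\in B_j$ for some condition in $G$, and so $\beta\in C(x)$. If $\beta\notin c$, take a condition in $G$ with $\max p(j)>\beta$. No extension of it has $\beta\in B_j$. Given such an extension, for all large $\alpha<\kappa$ the sequence $y_\beta\res\alpha$ lies outside $\dom s_j$ and differs from $y_{\beta'}\res\alpha$ for all $\beta'\in B_j$. So we can extend $s_j$ by giving $y_\beta\res\alpha$ the value $1$ and all other new arguments the value $0$. By density, $\beta\notin C(x)$.

Thus $N$ contains a $\xi$-code for every $\xi<\lambda$, and b) follows from Lemma \ref{obstruction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
By Theorem \ref{AF} we may assume that the given model is minimal. Let $W=L_\lambda[S]$ be its model of SetMK$^{**}$, let $N$ be as in Proposition \ref{main}, and let $\M$ be the $\beta$-model with $\M^+=N$. Then $\M$ satisfies MK$^*+\DC_{<\infty}$ and extends the given model with the same ordinals.

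Suppose that $N'\supseteq N$ is a transitive model of SetMK$^{**}$ with largest cardinal $\kappa$. As $\kappa$ is uncountable in $N'$, Lemma \ref{pointwise} shows that $N'$ has height $\lambda$. This contradicts Proposition \ref{main}\,b).
\end{proof}

\begin{cor}\label{noaxioms}
Assume that there is a transitive model of ZFC with an inaccessible cardinal. Then there are two elementarily equivalent countable $\beta$-models of MK$^*$, exactly one of which has a minimal extension with the same ordinals.
\end{cor}

\begin{proof}
Take a countable transitive model $V_1$ of ZFC${}+V=L$ with an inaccessible $\kappa$. Let $W_1$ be its $L_{\kappa^+}$, and let $W_0$ be the transitive collapse of the set of definable elements of $W_1$. Apply Proposition \ref{main} with $S=\emptyset$ to get $N_0$ and $N_1$. In the second case choose $G$ generic over $V_1$.

By (\ref{trace}) with $\xi=0$, a sentence holds in $N_i$ if and only if some condition forces it. This is expressed by the same sentence in $W_0$ and $W_1$, so $N_0\equiv N_1$.

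Every element of $W_0$ is definable, so the proof of Theorem \ref{negative} shows that the $\beta$-model of $N_0$ has no minimal extension with the same ordinals. In $V_1$, on the other hand, $R$ is a ${<}\kappa$-closed set forcing. So $\kappa$ is inaccessible in $V_1[G]$, and the $H_{\kappa^+}$ of $V_1[G]$ is a model of SetMK$^{**}$ which includes $N_1$. Now apply Theorem \ref{AF} to it.
\end{proof}

\section{Separating $\DC(U)$ from $\DC_\infty$}

We now show that Theorem \ref{positive} applies to models which Theorem \ref{AF} does not cover.

\begin{theo}\label{strict}
Assume that there is a transitive model of ZFC with an inaccessible cardinal. Then there is a countable $\beta$-model of MK$^*$ with a fat class $E$ in which $\DC(U_E)$ holds and $\DC_\infty$ fails.
\end{theo}

We use a symmetric extension whose supports are trees, as in Jensen's model of countable choice without Dependent Choice (see \cite[Chapter 8]{Je}). The tree is made definable by a generic coding of the kind used by L\"ucke \cite{Lu}.

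\begin{proof}
Let $V$ be a countable transitive model of ZFC in which $\kappa$ is inaccessible and both $E\subseteq\kappa$ and its complement are fat. By a standard density argument, adding a Cohen subset $E$ of $\kappa$ arranges this. As the complement of $E$ is stationary, $U_E$ has no chain of length $\kappa$.

\medskip\noindent
\emph{Step 1: The forcing.} In $V$, let $T$ be the tree of sequences of ordinals below $\kappa^+$ whose length is a successor ordinal less than $\kappa$. A condition of $Q$ is a triple $p=(\nu,K,g)$ such that
\begin{itemize}
\item $\nu<\kappa$ and $K=\langle K_\alpha\mid\alpha<\nu\rangle$, where $K_\alpha\subseteq2^\alpha\times2^\alpha$;
\item $g$ is a function from a subset of $T$ of size less than $\kappa$ into $2^\nu$.
\end{itemize}
We write $\dom p$ for $\dom g$. Let $(\nu',K',g')\le(\nu,K,g)$ if $K'$ extends $K$, $g'(t)$ extends $g(t)$ for all $t\in\dom g$, and
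\[
(g'(s)\res\alpha,\,g'(t)\res\alpha)\in K_\alpha'\quad\text{whenever }s<t\text{ are in }\dom g\text{ and }\nu\le\alpha<\nu'.
\]
$Q$ is ${<}\kappa$-closed, by taking unions. Two conditions with the same $\nu$ and $K$ that agree on their common domain are compatible, so $Q$ is $\kappa^+$-c.c.\ by the $\Delta$-system lemma.

A generic $G$ gives a sequence $K=\langle K_\alpha\mid\alpha<\kappa\rangle$ and distinct functions $g_t\in2^\kappa$ for $t\in T$. For $y,z\in2^\kappa$, let $y\prec z$ mean that $(y\res\alpha,z\res\alpha)\in K_\alpha$ for all large $\alpha<\kappa$.

\begin{lem}\label{order}
In $V[G]$, $y\prec z$ if and only if $(y,z)=(g_s,g_t)$ for some $s<t$.
\end{lem}

\begin{proof}
The direction from right to left follows from the definition of the order of $Q$. Suppose that $p_0$ forces $(\dot y,\dot z)$ to differ from all pairs $(\dot g_s,\dot g_t)$ with $s<t$. Choose descending conditions $p_n$ with lengths $\nu_n$, and ordinals $\nu_n<\beta_n\le\nu_{n+1}$, such that $p_{n+1}$ decides $(\dot y\res\beta_n,\dot z\res\beta_n)$ and forces it to differ from $(\dot g_s\res\beta_n,\dot g_t\res\beta_n)$ for all $s<t$ in $\dom p_n$.

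Let $(\nu,K,g)$ be the union of the $p_n$. Extend it by one step, putting $K_\nu=\{(g(s),g(t))\mid s<t\text{ in }\dom g\}$. This condition forces $(\dot y\res\nu,\dot z\res\nu)\notin K_\nu$. Since $\nu$ can be made arbitrarily large, the lemma follows by density.
\end{proof}

A \emph{support} is a downward closed set $A\subseteq T$ in $V$ of size at most $\kappa$ with no chain of length $\kappa$. A union of fewer than $\kappa$ supports is a support. Automorphisms of $T$ act on $Q$ by moving the domains of conditions. The pointwise stabilizers $\fix(A)$ of supports generate a normal filter. Let $V'\models\mathrm{ZF}$ be the resulting symmetric extension, and let $\Vdash$ now denote its forcing relation. All names below are hereditarily symmetric, and a name \emph{has support} $A$ if $\fix(A)$ fixes it. The model $V'$ contains $K$ and each $g_t$.

We will use the following observation.
\begin{itemize}
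\item[$(\dagger)$] If $A\subseteq A'$ are supports and $Z\subseteq T$ has size at most $\kappa$, then there is $\pi\in\fix(A)$ with $\pi[A'\setminus A]\cap Z=\emptyset$.
\end{itemize}
To see this, choose for each minimal node $r^\frown a$ of $A'\setminus A$ a different ordinal $a^*$ that occurs in no node of $A'\cup Z$. Let $\pi$ interchange the cones above $r^\frown a$ and $r^\frown a^*$.

\medskip\noindent
\emph{Step 2: Dependent Choice along trees without long chains.}

\begin{lem}\label{maximum}
Suppose that $\Vdash\exists y\,\varphi(\vec\sigma,y)$, where the names $\vec\sigma$ have support $A$, and let $Z\subseteq T$ have size at most $\kappa$. Then there is a name $\tau$ with a support $A'\supseteq A$ such that $\Vdash\varphi(\vec\sigma,\tau)$ and $(A'\setminus A)\cap Z=\emptyset$.
\end{lem}

\begin{proof}
Choose a maximal antichain of at most $\kappa$ conditions $p_i$ with names $\tau_i$ such that $p_i\Vdash\varphi(\vec\sigma,\tau_i)$. Let $A_i\supseteq A\cup\dom p_i$ be a support of $\tau_i$. Using $(\dagger)$ repeatedly, choose $\pi_{il}\in\fix(A)$ for $l<\kappa$ so that the sets $\pi_{il}[A_i\setminus A]$ are disjoint from each other and from $Z$. Let $A'=\bigcup_{i,l}\pi_{il}[A_i]$. Every chain in $A'$ lies in a single $\pi_{il}[A_i]$, so $A'$ is a support.

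The conditions $\pi_{il}p_i$ are predense. Indeed, let $(\nu,K,g)\le p_i$, and choose $l$ such that $\pi_{il}[A_i\setminus A]$ misses $\dom g$. Extend $g$ by giving $\pi_{il}(t)$ the value $g(t)$ for each $t\in\dom p_i$. The result lies below both $(\nu,K,g)$ and $\pi_{il}p_i$.

Let $\tau$ be the natural name for $(\pi_{il}\tau_i)^G$, where $(i,l)$ is lexicographically least with $\pi_{il}p_i\in G$. Every member of $\fix(A')$ fixes all the $\pi_{il}p_i$ and $\pi_{il}\tau_i$, so $\tau$ has support $A'$. Since $\pi_{il}p_i\Vdash\varphi(\vec\sigma,\pi_{il}\tau_i)$, this name is as required.
\end{proof}

\begin{lem}\label{DCU}
If $U\in V$ is a tree of size at most $\kappa$ with no chain of length $\kappa$, then $V'\models\DC(U)$.
\end{lem}

\begin{proof}
As in Theorem \ref{positive}, we may assume that the hypothesis of the given instance $\varphi$ is forced by every condition. Let $A_*$ support its parameters. Well-order $U$ so that each node comes after its predecessors. We choose names $\tau_u$ with supports $A_u$ by recursion.

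At stage $u$, the set $A_{<u}=A_*\cup\bigcup_{v<_Uu}A_v$ is a support of the canonical name for $\langle\tau_v\mid v<_Uu\rangle$. Lemma \ref{maximum} gives $\tau_u$ with a support $A_u\supseteq A_{<u}$ such that
\[
\Vdash\varphi(\check u,\langle\tau_v\mid v<_Uu\rangle,\tau_u)
\]
and such that $A_u\setminus A_{<u}$ is disjoint from all supports chosen earlier.

It remains to show that $A=A_*\cup\bigcup_uA_u$ is a support, for then $\langle\tau_u\mid u\in U\rangle$ names a solution in $V'$. Each $t\in A\setminus A_*$ lies in $A_u\setminus A_{<u}$ for exactly one $u=u(t)$. If $s<t$ are both in $A\setminus A_*$, then $s\in A_{u(t)}$, and so $u(s)\le_Uu(t)$. A chain of length $\kappa$ in $A$ would have to leave $A_*$. As $U$ has no chain of length $\kappa$, $u(t)$ would be eventually constant along it. The chain would then lie in a single $A_u$, which is impossible.
\end{proof}

\noindent
\emph{Step 3: The model.} Let $N$ consist of the sets of $V'$ whose transitive closure injects into $\kappa$ in $V'$. Lemma \ref{DCU}, applied to an antichain of size $\kappa$, allows $\kappa$ many independent choices in $V'$. Hence $N$ is closed under $\kappa$-sequences in $V'$ and satisfies Collection. Since $Q$ is ${<}\kappa$-closed, $V_\kappa^N=V_\kappa$ and $\kappa$ is regular. So $N\models\mathrm{SetMK}^*$. Lemma \ref{DCU}, applied to formulas relativized to $N$, gives $N\models\DC(U_E)$.

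The set $E$ is still fat in $V[G]$, and hence in $N$. For given a name $\dot C$ for a club, a descending $\kappa$-sequence of conditions produces a club $D\in V$ such that each bounded part of $D$ is forced into $\dot C$ by a member of the sequence. Now use the fatness of $E$ in $V$ for $D$.

Finally suppose that $N\models\DC(\kappa)$. The relation $\prec$ is definable in $N$ from $K$. By Lemma \ref{order} and the closure of $Q$, every $\prec$-increasing sequence of length less than $\kappa$ has a strict upper bound in $N$. So $N$ contains a sequence $f=\langle g_{t_\alpha}\mid\alpha<\kappa\rangle$ in which the $t_\alpha$ increase.

Let $\dot f$ be a name for $f$ with support $A$. Suppose that $p\Vdash\dot f(\check\alpha)=\dot g_t$, where $t\in\dom p\setminus A$. By $(\dagger)$ there is $\pi\in\fix(A)$ which moves $\dom p\setminus A$ off $\dom p$. Then $p$ and $\pi p$ are compatible but force different values for $\dot f(\check\alpha)$, which is absurd. So all $t_\alpha$ lie in $A$, and $A$ has a chain of length $\kappa$ in $V[G]$. Deciding its members one after another along a descending $\kappa$-sequence of conditions, we get such a chain in $V$. This contradicts the definition of a support.

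The $\beta$-model $\M$ with $\M^+=N$ is as required.
\end{proof}

\section{Further Work and Open Questions}

Antos and Friedman also outline a version of Theorem \ref{AF} for second-order arithmetic with Dependent Choice. There the ordinals of a $\beta$-model are the order types of its well-orders. The case $\kappa=\omega$ of Proposition \ref{main} shows that the choice scheme is not enough for this version.

\begin{theo}
There is a countable $\beta$-model of second-order arithmetic with the choice scheme which has no extension with the same ordinals to a $\beta$-model of second-order arithmetic with Dependent Choice.
\end{theo}

\begin{proof}
Let $W=L_\lambda$ be a countable elementary submodel of $L_{\omega_1^L}$, and let $N$ be given by Proposition \ref{main} with $\kappa=\omega$. The reals of $N$ form a $\beta$-model of second-order arithmetic with the choice scheme, whose ordinals are those below $\lambda$. Suppose it had an extension with the same ordinals satisfying Dependent Choice. The sets coded in that extension would form a transitive model $N'\supseteq N$ of ZFC$^-+\DC(\omega)$ of height $\lambda$, contrary to Proposition \ref{main}\,b).
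\end{proof}

In particular, this gives a proof without Jensen's forcing that the choice scheme does not imply Dependent Choice \cite{FGK}.

By Corollary \ref{noaxioms}, no set of axioms is both necessary and sufficient for the existence of a minimal extension. There may still be natural sufficient conditions weaker than ours.

\medskip
\emph{Question}: Does Theorem \ref{positive} remain true if the Baire tree is allowed to depend on the instance of Dependent Choice?

\medskip
The model of Theorem \ref{negative} satisfies Dependent Choice of every set length. It would be interesting to know whether in class theory there is an obstruction at the shortest length as well.

\medskip
\emph{Question}: Is there a countable $\beta$-model of MK$^*$ which has no extension with the same ordinals to a $\beta$-model of MK$^*+\DC(\omega)$?

\end{document}
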